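\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[Reachability and reddening sequences]{Reachability and reddening sequences in cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an acyclic cluster category every rigid object comes from a cluster
monomial. The reachability conjecture predicts the same for all quivers with a
reddening sequence. To a $\tau$-rigid module $M$ over a finite dimensional
Jacobian algebra we attach a Jacobi-finite quiver with potential having one
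more vertex. Its canonical cluster-tilting object is connected to its shift
if and only if the original one is and $M$ is reachable. It follows that the
conjecture is equivalent to the assertion that being connected to the shift
does not depend on the cluster-tilting object. We also prove reachability for
rigid objects whose presentations are governed by a hereditary or a
$\tau$-tilting finite algebra. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

For a quiver without oriented cycles, the cluster variables are in bijection
with the indecomposable rigid objects of the cluster category. This is proved
in the appendix to \cite{bmrt}, and it rests on the connectedness of the
cluster-tilting graph \cite{bmrrt}. For a general quiver with potential, the
cluster variables correspond to those indecomposable rigid objects which can
be reached by mutation. The Markov quiver shows that there may be others
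\cite{p}.

The \emph{reachability conjecture} says that the cluster-tilting graph is
connected as soon as one cluster-tilting object is connected to its shift, see
\cite[Conjecture 2.9]{bfl} and \cite{y}. It includes the corresponding
conjecture for preprojective algebras and their subcategories associated with
Weyl group elements \cite{gls,birs}. It is known, for instance, for
non-degenerate potentials on mutation-finite quivers \cite{y}. Its monoidal
counterpart is known in acyclic type \cite{s}.

We do not prove or disprove this conjecture. We show that the reachability of
an arbitrary rigid object is decided by the reachability of a single shift in
a category of rank one higher. This gives an equivalent form of the
conjecture. It also shows that the preprojective case would follow, in all
symmetric Kac--Moody types, if every Jacobi-finite quiver with a rigid
potential had a reddening sequence. Finally we give a sufficient condition for
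reachability which depends only on the part of the algebra acting on a
presentation of the object.

Our main tool is Bongartz completion. Its rigidity in the 2-Calabi--Yau
setting goes back to \cite{gls}, and its compatibility with mutation is
studied in \cite{cgy,cwz}. We include a short proof of the version we need.
Adding a vertex along a presentation is not a new idea, see \cite{cn,f}.
Triangular extensions, which correspond to projective modules in our
construction, are treated for green sequences in \cite{cl}.

The ground field is $k=\mathbb C$. Modules are right modules, and paths are
written from left to right.

\section{Background}

\subsection{Cluster-tilting graphs}\label{ct}
Let $\C$ be a Hom-finite Krull--Schmidt triangulated 2-Calabi--Yau category
with a cluster-tilting object. An object $X$ is \emph{rigid} if
$\Ext^1(X,X)=0$. We write $|X|$ for the number of its non-isomorphic
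indecomposable summands. The following is known \cite{iy,dk,air}.

Every rigid object lies in $\add T$ for some cluster-tilting object $T$. The
number $n=|T|$ is independent of $T$, and a rigid object $X$ with $|X|=n$ is
cluster-tilting. The graph $\G(\C)$ has the basic cluster-tilting objects as
vertices, two of them being joined when they have $n-1$ common summands. We
write $T\sim T'$ if $T$ and $T'$ lie in the same component, and we call $T$
\emph{reddening} if $T\sim T[1]$. For $U$ rigid, $\G_U(\C)$ is the full
subgraph of those $T$ with $U\in\add T$. Given a component $K$, an object is
\emph{$K$-reachable} if it lies in $\add T$ for some $T$ in $K$.

For a cluster-tilting object $T$, every object $X$ has a triangle
$T_1\xrightarrow{d}T_0\to X\to T_1[1]$ with $T_0,T_1\in\add T$. The class
$[T_0]-[T_1]$ depends only on $X$ and is called its \emph{index}. By
\cite{dk}, the non-isomorphic indecomposable summands of a rigid object have
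linearly independent indices. Moreover, if $X$ is rigid and $d$ is radical,
then $T_0$ and $T_1$ have no common summand.

\subsection{Modules and two-term complexes}\label{tau}
Let $T$ be basic cluster-tilting, $A=\End(T)$ and $H=\Hom(T,-)$. We use the
following results from \cite{air}.

Write a rigid object as $X\oplus T'[1]$, with $T'\in\add T$ as large as
possible. Sending it to $(HX,HT')$ is a bijection onto the $\tau$-rigid pairs
over $A$. It preserves direct sums, and it identifies $\G(\C)$ with the support
$\tau$-tilting graph of $A$. Here $T$ corresponds to $(A,0)$ and $T[1]$ to
$(0,A)$. For an idempotent $e$, the support $\tau$-tilting pairs containing
$(0,eA)$ form the support $\tau$-tilting graph of $A/AeA$.

The cone of $d\colon T_1\to T_0$ is rigid if and only if
\begin{equation}\label{rigid}
\Hom(T_1,T_0)=\End(T_0)\,d+d\,\End(T_1).
\end{equation}
Over any finite dimensional algebra, the same equation characterizes two-term
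presilting complexes. A minimal such complex has no summand common to its two
terms, and the difference of the terms is its \emph{$g$-vector}. Every two-term
presilting complex extends to a two-term silting complex. The $g$-vectors of the
summands of a two-term silting complex form a basis, and they lie in one
closed orthant. The two-term silting graph is isomorphic to the support
$\tau$-tilting graph. It is connected for $\tau$-tilting finite algebras, and
by \cite{bmrrt} for hereditary algebras.

\subsection{Quivers with potential}
Let $Q$ be a finite quiver, and $W$ a potential with terms of length at least
three. The completed Jacobian algebra is denoted by $J=J(Q,W)$ \cite{dwz}.
Suppose that $(Q,W)$ is \emph{Jacobi-finite}, that is, $\dim J<\infty$. Then the
cluster category $\C_{(Q,W)}$ is as in \ref{ct}, and it has a canonical
cluster-tilting object $\Gamma$ with $\End(\Gamma)=J$ \cite{a,ky}. A
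$\tau$-rigid $J$-module is \emph{reachable} if the corresponding object is
reachable for the component of $\Gamma$.

The potential is \emph{rigid} if every oriented cycle vanishes in $J/[J,J]$.
Rigid potentials on quivers without loops are non-degenerate \cite{dwz}. For a
non-degenerate potential, $\Gamma$ is reddening if and only if $Q$ has a
reddening sequence, see \cite{kd}.

\section{Discussion of the problem}

Being reddening is a statement about one pair of vertices of $\G(\C)$, whereas
connectedness concerns all pairs. To pass from the first to the second, we
make a given module appear as the radical of a projective module over a larger
Jacobian algebra.

Let $(Q,W)$ be Jacobi-finite, and let $M$ be a $\tau$-rigid $J$-module with
minimal projective presentation
$$\bigoplus_\beta e_{j_\beta}J\xrightarrow{\ d\ }
\bigoplus_\alpha e_{i_\alpha}J\longrightarrow M\longrightarrow 0.$$
Represent each entry $d_{\alpha\beta}$ by a linear combination of non-trivial
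paths from $i_\alpha$ to $j_\beta$. Let $Q_M$ be obtained from $Q$ by adding a
vertex $0$ and arrows $a_\alpha\colon 0\to i_\alpha$ and
$b_\beta\colon j_\beta\to 0$. Put
$$W_M=W+\sum_{\alpha,\beta}a_\alpha d_{\alpha\beta}b_\beta .$$
Since no $i_\alpha$ equals a $j_\beta$, no 2-cycles are created. We will see in
Proposition \ref{ext} that $(Q_M,W_M)$ is Jacobi-finite. Denote its canonical
cluster-tilting object by $\Gamma_M$.

\begin{thm}\label{thm1}
The object $\Gamma_M$ is reddening if and only if $\Gamma$ is reddening and
$M$ is reachable.
\end{thm}

This leads to the following reformulations.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(a)] The following two statements, each taken over all Jacobi-finite
quivers with potential, are equivalent.
\begin{itemize}
\item[(i)] If some cluster-tilting object of $\C_{(Q,W)}$ is reddening, then
$\G(\C_{(Q,W)})$ is connected.
\item[(ii)] If some cluster-tilting object of $\C_{(Q,W)}$ is reddening, then
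all of them are.
\end{itemize}
\item[(b)] The following two statements, each taken over all Jacobi-finite
quivers without loops and with rigid potential, are equivalent.
\begin{itemize}
\item[(iii)] The graph $\G(\C_{(Q,W)})$ is connected.
\item[(iv)] The quiver $Q$ has a reddening sequence.
\end{itemize}
\end{itemize}
\end{thm}

The third result holds in any category as in \ref{ct}.

\begin{thm}\label{thm3}
Let $K$ be the component of a reddening object of $\C$, and let $X\oplus Y$ be
basic and $K$-reachable. Let $I$ be an ideal of $\End(X\oplus Y)$ which lies in
the radical and contains no non-zero map $Y\to X$. Put
$\Lambda=\End(X\oplus Y)/I$. Assume that the two-term silting graph of
$e\Lambda e$ is connected for each idempotent $e$. Then every rigid cone of a
map $Y'\to X'$, with $Y'\in\add Y$ and $X'\in\add X$, is $K$-reachable.
\end{thm}

The assumption holds if $\Lambda$ is hereditary or $\tau$-tilting finite, since
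both properties pass to $e\Lambda e$. In particular the theorem applies
whenever $\rad\End(X)$ and $\rad\End(Y)$ annihilate $\Hom(Y,X)$. In that case
we take
$$I=\rad\End(X)\oplus\rad\End(Y)\oplus\Hom(X,Y),$$
and $\Lambda$ is the path algebra of a bipartite quiver. No condition is put on
the representation type of $\End(X\oplus Y)$.

\section{Completions and extensions}

Let $U$ and $X$ be rigid objects of $\C$. Define $p_UX$ and $q_UX$ by triangles
$$X[-1]\xrightarrow{f}U'\to p_UX\to X \qquad\text{and}\qquad
X\to q_UX\to U''\xrightarrow{g}X[1],$$
where $f$ is a minimal left and $g$ a minimal right $\add U$-approximation.
Using non-minimal approximations only adds summands from $\add U$. If
$\Ext^1(X,U)=0$, then $p_UX=q_UX=X$.

\begin{lem}\label{proj}
The following hold, and likewise with $q_U$ in place of $p_U$.
\begin{itemize}
\item[(a)] The object $U\oplus p_UX$ is rigid, and $|U\oplus p_UX|\ge|X|$.
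\item[(b)] Sending $T$ to the basic form of $U\oplus p_UT$ defines a map
$\G(\C)\to\G_U(\C)$. It fixes $\G_U(\C)$, and it takes adjacent vertices to
equal or adjacent ones.
\item[(c)] If $U$ and $X$ are $K$-reachable, then so is $U\oplus p_UX$.
\end{itemize}
\end{lem}

\begin{proof}
Write the triangle as $U'\xrightarrow{u}Z\xrightarrow{v}X\to U'[1]$. Since $f$
is an approximation and $U$ is rigid, we have $\Ext^1(Z,U)=0$, and so also
$\Ext^1(U,Z)=0$. Let $h\colon Z\to Z[1]$. Then $hu=0$, so $h=h'v$ for some
$h'\colon X\to Z[1]$. As $X$ is rigid, $v[1]h'=0$, so $h'$ factors through
$U'[1]$. Hence $h$ factors through a map $Z\to U'[1]$, and $h=0$.

Take a cluster-tilting object containing the summands of $U\oplus Z$. With
respect to it, the indices of the summands of $X$ are linearly independent,
and they lie in the span of the classes of the summands of $U\oplus Z$. This
proves (a).

For (b), apply (a) to a cluster-tilting object, and then to the $n-1$ common
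summands of two adjacent ones. For (c), choose a path in $K$ from a vertex
containing $U$ to a vertex containing $X$, and apply (b) to it. The statements
for $q_U$ are dual.
\end{proof}

For $U$ rigid, let $\U=\add U*\add U[1]$ be the class of cones of maps in
$\add U$. It is closed under summands \cite{iy}, and $\U*\add U[1]=\U$. The
next lemma says that an exchange inside $\U$ preserves reachability, although
it may take many mutations in $\C$.

\begin{lem}\label{rel}
Let $K$ be a component with $K[1]=K$, and let $U$ be basic and $K$-reachable
with $|U|=r$. Let $R\oplus Z\in\U$ be rigid, where $R$ is $K$-reachable and
$|R|\ge r-1$. Then $R\oplus Z$ is $K$-reachable.
\end{lem}

\begin{proof}
With respect to a cluster-tilting object containing $U$, the indices of
objects in $\U$ lie in a lattice of rank $r$. So a rigid object of $\U$ has at
most $r$ non-isomorphic indecomposable summands. We may therefore assume that
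$|R|=r-1$, and that $Z$ is indecomposable and not in $\add R$.

Put $S=R\oplus Z$, and complete a minimal left $\add S$-approximation of $U$ to
a triangle
$$U\to S^0\to S^1\to U[1].$$
Then $S^1=p_S(U[1])$ lies in $\U$, and $S\oplus S^1$ is rigid by Lemma
\ref{proj}. Hence $S^1\in\add S$. So the triangle computes the index of $U[1]$
with respect to a cluster-tilting object containing $S$. The $r$ summands of
$U[1]$ have independent indices, so $Z$ occurs in $S^0\oplus S^1$. By
minimality the map $S^0\to S^1$ is radical, so $Z$ occurs in only one of the
two terms.

If it occurs in $S^1$, then $S^0\in\add R$ and $S^1=p_R(U[1])$. If it occurs in
$S^0$, then $S^1\in\add R$, and $S^1\to U[1]$ is a right
$\add R$-approximation because $\Ext^1(R,S^0)=0$. In that case $Z$ is a summand
of $q_RU$. Both $U$ and $U[1]$ are $K$-reachable, so Lemma \ref{proj}(c)
applies in either case.
\end{proof}

We now turn to the extension $(Q_M,W_M)$. Put $J_M=J(Q_M,W_M)$. Directly from
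the definition, $J$ is the quotient of $J_M$ by the closure of $J_Me_0J_M$.

\begin{prop}\label{ext}
The algebra $J_M$ is finite dimensional, $e_0J_Me_0=k$, and
$\rad(e_0J_M)\simeq M$. If $W$ is rigid, then so is $W_M$.
\end{prop}

\begin{proof}
Regard $a=(a_\alpha)$ as a row and $b=(b_\beta)$ as a column. The derivatives
with respect to the new arrows give the relations $ad=0$ and $db=0$. For an
arrow $c$ of $Q$, the difference $\partial_cW_M-\partial_cW$ is a combination
of paths through $0$. So any combination of paths in $Q$ which vanishes in $J$
lies, as an element of $J_M$, in the closure of $J_Me_0J_M$.

Let $\mathfrak m=e_0(\rad J_M)e_0$. It is topologically generated by the cycles
$a\varphi b$, where $\varphi$ is a matrix of combinations of paths in $Q$, of
the same shape as $d$. Since $M$ is $\tau$-rigid, $d$ satisfies \eqref{rigid}.
Thus $\varphi=sd+dt$ over $J$, for suitable matrices $s$ and $t$. As
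$a(sd+dt)b=0$ in $J_M$, the element $a\varphi b$ lies in the closure of
$\mathfrak m^2$. By iteration, $\mathfrak m$ lies in the closure of every power
of the arrow ideal. Hence $\mathfrak m=0$.

It follows that $e_0J_M$ is topologically spanned by $e_0$ and the elements
$a_\alpha\pi$, with $\pi$ a path in $Q$. Modulo paths returning to $0$, the
relations among these are generated by $ad=0$ and the relations of $J$. So
$\rad(e_0J_M)$ is the cokernel of $d$, which is $M$. In the same way
$\rad(J_Me_0)$ is a finitely generated left $J$-module. Therefore $J_Me_0J_M$
is finite dimensional, and so is $J_M$.

Finally, suppose that $W$ is rigid. A cycle through $0$ is cyclically
equivalent to an element of $\mathfrak m=0$. A cycle in $Q$ is congruent modulo
$[J_M,J_M]$ to a combination of non-trivial paths through $0$, since it
vanishes in $J/[J,J]$. Such a path is either a commutator or a cycle through
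$0$. So $W_M$ is rigid.
\end{proof}

\section{Proofs of the main results}

Write $\C=\C_{(Q,W)}$, $\C_M=\C_{(Q_M,W_M)}$ and $H=\Hom(\Gamma_M,-)$. Let $P$
be the summand of $\Gamma_M$ at the vertex $0$. By \ref{tau} we have an
isomorphism of graphs
\begin{equation}\label{iso}
\G_{P[1]}(\C_M)\simeq\G(\C),
\end{equation}
under which corresponding objects give the same $J$-module. It takes
$\Gamma_M[1]$ to $\Gamma[1]$. We compute two completions with respect to $P[1]$.

First let $D=q_{P[1]}\Gamma_M$. It is given by a triangle
\begin{equation}\label{D}
P^c\to\Gamma_M\to D\to P[1]^c
\end{equation}
whose first map is a right $\add P$-approximation. Since $H(P[1])=0$, we get
$HD=J_M/J_Me_0J_M=J$. So $D\oplus P[1]$ corresponds to $\Gamma$ under
\eqref{iso}.

Next let $E=p_{P[1]}P$. We have $\End(P)=k$ by Proposition \ref{ext}, so
$\Hom(P,P[2])$ is one-dimensional. Thus $E$ is given by a triangle
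\begin{equation}\label{E}
P[1]\to E\to P\xrightarrow{w}P[2],\qquad w\ne0.
\end{equation}
By Serre duality, $H(P[2])$ is the injective envelope of the simple module at
$0$. The non-zero map $Hw$ spans the space of maps from $HP$ to this injective,
so its image is that simple module. Hence $HE=\rad HP\simeq M$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $\Gamma_M\sim\Gamma_M[1]$. Apply Lemma \ref{proj}(b) for
$q_{P[1]}$ to a path between them. By \eqref{iso}, this gives a path from
$\Gamma$ to $\Gamma[1]$ in $\G(\C)$. Applying $p_{P[1]}$ instead, we get a path
from $\Gamma[1]$ to a cluster-tilting object whose module contains the
summands of $HE=M$. So $\Gamma$ is reddening and $M$ is reachable.

Conversely, assume that $\Gamma$ is reddening and that $M$ is reachable. Let
$K$ be the component of $\Gamma_M[1]$. By \eqref{iso}, the object $D$ is
$K$-reachable. Write $E=E'\oplus\Gamma'[1]$, with $\Gamma'\in\add\Gamma_M$ as
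large as possible. Then $U=E'\oplus P[1]$ is $K$-reachable, again by
\eqref{iso}. Since $E\oplus P[1]$ is rigid, we have
$p_U(\Gamma'[1])=\Gamma'[1]$. So $E\oplus P[1]$ is $K$-reachable by Lemma
\ref{proj}(c). Choose a vertex $S=\bar S\oplus P[1]$ of $K$ with $E\in\add S$.

We claim that $\Ext^1(P,\bar S)=0$. From \eqref{E} we get an exact sequence
$$\Hom(P[1],\bar S)\to\Hom(P[-1],\bar S)\to\Hom(E[-1],\bar S)=0,$$
where the first map sends $f$ to $f\circ w[-1]$. For every
$g\colon\bar S\to P[1]$ we have $gf=0$, because $\End(P[1])=k$ and $P[1]$ is
not a summand of $\bar S$. The composition pairing
$$\Hom(\bar S,P[1])\times\Hom(P[-1],\bar S)\to\Hom(P[-1],P[1])\simeq k$$
is non-degenerate by Serre duality. So $f\circ w[-1]=0$, and the claim follows.

As $\Ext^1(P,P[1])\neq0$, the object $P$ is not a summand of $\bar S$. Thus
$\bar S\oplus P$ is a cluster-tilting object adjacent to $S$, and $P$ is
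$K$-reachable. Now rotate \eqref{D} to
$$D[-1]\to P^c\to\Gamma_M\to D.$$
The first map is a left $\add P$-approximation, since $\Ext^1(\Gamma_M,P)=0$.
Hence $\add(P\oplus p_PD)=\add\Gamma_M$. By Lemma \ref{proj}(c), the object
$\Gamma_M$ lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Clearly (i) implies (ii). Assume (ii), and suppose that $\C$ has a
reddening object. Then $\Gamma$ is reddening. Take $M=J$, which is reachable.
By Theorem \ref{thm1} the object $\Gamma_M$ is reddening. By (ii), so is every
cluster-tilting object of $\C_M$.

Let $T$ be any vertex of $\G(\C)$, and let $T^+$ correspond to it under
\eqref{iso}. There is a path from $T^+$ to $T^+[-1]$, and the latter object
contains $P$. Applying $p_{P[1]}$ gives a path in $\G_{P[1]}(\C_M)$ from $T^+$
to a vertex containing $E$. Since $HE=J$, this vertex corresponds to $\Gamma$.
So $T\sim\Gamma$.

(b) If (iii) holds, then $\Gamma\sim\Gamma[1]$, which gives (iv). Assume (iv),
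and let $T$ be a cluster-tilting object of $\C$, with module $M$. By
Proposition \ref{ext}, statement (iv) applies to $(Q_M,W_M)$. So by Theorem
\ref{thm1}, the object $\Gamma$ is reddening and $M$ is reachable. Write
$T=U\oplus\Gamma'[1]$, where $U$ corresponds to the pair $(M,0)$. Both summands
are reachable, and $p_U(\Gamma'[1])=\Gamma'[1]$. So $T\sim\Gamma$ by Lemma
\ref{proj}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $O$ be the closed orthant of vectors which are non-negative at the summands
of $X$ and non-positive at those of $Y$. Passing to $\Lambda$ changes neither
$\Hom(Y',X')$ nor the operators induced on it by $\End(X')$ and $\End(Y')$. By
\eqref{rigid}, a map $Y'\to X'$ therefore has a rigid cone in $\C$ exactly when
it defines a presilting complex over $\Lambda$. Every two-term presilting
complex with $g$-vector in $O$ arises in this way. Call such a complex
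reachable if its cone in $\C$ is $K$-reachable.

Let $Z$ be such a complex. We use induction on the number $r$ of non-zero
entries of its $g$-vector. If no entry is negative, the cone lies in $\add X$,
and there is nothing to prove. Otherwise let $e$ be the idempotent, and $U$ the
summand of $X\oplus Y$, given by the non-zero entries. Complete $Z$ to a
two-term silting complex $S_0$ over $e\Lambda e$. By sign-coherence, the
$g$-vectors of all summands of $S_0$ lie in $O$.

Choose a path $S_0,S_1,\dots$ from $S_0$ to $e\Lambda e$. Its last vertex has a
summand with $g$-vector outside $O$. Let $S_{l+1}$ be the first vertex with
this property. Then $S_l$ and $S_{l+1}$ lie in closed orthants which have
opposite signs in some coordinate. This coordinate vanishes on all their $r-1$
common summands. So the sum of these summands is reachable by induction.

The cones of $S_0,\dots,S_l$ are rigid objects of $\U$. The cone of the common
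part of $S_i$ and $S_{i+1}$, for $0\le i\le l$, has at least $r-1$
non-isomorphic indecomposable summands, since the $g$-vectors involved are
independent. Lemma \ref{rel} now shows successively that
$S_l,S_{l-1},\dots,S_0$ are reachable. Hence so is $Z$.
\end{proof}

\section{Concluding remarks}

Let $w$ be an element of the Weyl group of a symmetric Kac--Moody algebra. The
stable category associated with $w$ in \cite{birs} has a cluster-tilting object
whose endomorphism algebra is the Jacobian algebra of a rigid potential
\cite{birsm}. By \ref{tau}, its cluster-tilting graph is that of the
corresponding category $\C_{(Q,W)}$. The proof of Theorem \ref{thm2}(b),
together with Theorem \ref{thm1}, shows that this graph is connected if and
only if every quiver $Q_M$ has a reddening sequence.

In particular, a counterexample in this setting would yield an explicit
Jacobi-finite quiver with rigid potential and no reddening sequence. We do not
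know whether such a quiver exists.

\begin{thebibliography}{BMRRT}
\bibitem[AIR]{air} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem[A]{a} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem[BFL]{bfl} K. Baur, C. Fu, J.-R. Li, \emph{A correspondence between additive and monoidal categorifications with application to Grassmannian cluster categories}.
\bibitem[BIRSc]{birs} A. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).
\bibitem[BIRSm]{birsm} A. Buan, O. Iyama, I. Reiten, D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011).
\bibitem[BMRRT]{bmrrt} A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).
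\bibitem[BMRT]{bmrt} A. Buan, R. Marsh, I. Reiten, G. Todorov, \emph{Clusters and seeds in acyclic cluster algebras}, with an appendix joint with P. Caldero and B. Keller, Proc. Amer. Math. Soc. 135 (2007).
\bibitem[CGY]{cgy} P. Cao, Y. Gyoda, T. Yurikusa, \emph{Bongartz completion via $c$-vectors}, arXiv:2106.11668.
\bibitem[CL]{cl} P. Cao, F. Li, \emph{Uniform column sign-coherence and the existence of maximal green sequences}, J. Algebraic Combin. 50 (2019).
\bibitem[CWZ]{cwz} P. Cao, Y. Wang, H. Zhang, \emph{Relative left Bongartz completions and their compatibility with mutations}, arXiv:2209.01043.
\bibitem[CN]{cn} C. C\'ordova, A. Neitzke, \emph{Line defects, tropicalization, and multi-centered quiver quantum mechanics}, J. High Energy Phys. (2014).
\bibitem[DK]{dk} R. Dehy, B. Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008).
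\bibitem[DWZ]{dwz} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I}, Selecta Math. 14 (2008).
\bibitem[F]{f} J. Fei, \emph{On the general ranks of QP representations}.
\bibitem[GLS]{gls} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).
\bibitem[IY]{iy} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).
\bibitem[KD]{kd} B. Keller, L. Demonet, \emph{A survey on maximal green sequences}, Contemp. Math. 758 (2020).
\bibitem[KY]{ky} B. Keller, D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
\bibitem[P]{p} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).
\bibitem[S]{s} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.
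\bibitem[Y]{y} T. Yurikusa, \emph{Cluster algebras and Jacobian algebras with dense $g$-fans}, arXiv:2612.24232.
\end{thebibliography}

\end{document}
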